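\documentclass[amsmath,amssymb,twocolumn,nofootinbib]{revtex4}
\usepackage{hyperref}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\emph{#1.}}

\begin{document}

\title{Remnant Symmetry, Curvature Bubbles and Determinism in $f(T)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued that the remnant Lorentz symmetry of $f(T)$ gravity goes together with non-unique time evolution. In the known example with a non-unique metric, the geometry changes on a whole spatial slice at once, and boundary conditions can remove the ambiguity. We prove that the ambiguity is local and needs no symmetry. For every nonlinear $f$, every vacuum solution with constant torsion scalar, $f'\neq0$ and an analytic metric has a second smooth development of its Cauchy data. This development differs from the first only inside an arbitrarily small prescribed region, where its metric is not Einstein. The result covers Minkowski, Schwarzschild and Kerr spacetimes. When $f(0)=0$ and $f'(0)f''(0)<0$, as in the Born--Infeld model, we also construct a development of the trivial Minkowski data that is flat outside a future light cone and ends in a curvature singularity inside it.
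\end{abstract}

\maketitle

\section{Introduction: $f(T)$ Gravity and Non-Unique Evolution}

General Relativity [GR] can be written in terms of an orthonormal frame $e_a$, with co-frame $e^a$, that is declared to be parallel. The metric is $g=\eta_{ab}e^a e^b$, with signature $(-,+,+,+)$. The Levi-Civita connection $\nabla$ differs from the resulting flat connection by the contortion
\begin{equation}
K^\mu{}_{\nu\rho}=e^a_{\ \nu}\nabla_\rho e_a^{\ \mu},\qquad K_{\mu\nu\rho}=-K_{\nu\mu\rho}.
\end{equation}
With $v^\mu=K^{\mu\nu}{}_\nu$, the Ricci tensor is
\begin{equation}\label{ricci}
R_{\rho\nu}=\nabla^\mu K_{\mu\rho\nu}+\nabla_\nu v_\rho+v^\lambda K_{\lambda\rho\nu}+K^{\mu\lambda}{}_\nu K_{\lambda\rho\mu}.
\end{equation}
Its trace defines the torsion scalar,
\begin{equation}\label{RT}
R=T+2\nabla_\mu v^\mu,\qquad T=v^\mu v_\mu+K^{\mu\lambda\nu}K_{\lambda\nu\mu}.
\end{equation}
[With this sign, $T=-6H^2$ in a flat Friedmann universe.]

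The action of $f(T)$ gravity \cite{BI,Linder} is $\int f(T)\,\vol$. Put
\begin{equation}\label{phiV}
\phi=f'(T),\qquad V=T\phi-f(T),\qquad \Lambda=\frac{V}{2\phi}.
\end{equation}
The vacuum field equations are $\mathcal E_{\mu\nu}=0$, where
\begin{align}
\mathcal E_{\mu\nu}={}&\phi\,G_{\mu\nu}+\tfrac12Vg_{\mu\nu}+v_\mu\nabla_\nu\phi\notag\\
&-K_{\mu\rho\nu}\nabla^\rho\phi-g_{\mu\nu}v^\rho\nabla_\rho\phi .\label{E}
\end{align}
If $T$ is a constant $T_0$ with $f'(T_0)\ne0$, they reduce to Einstein's equations with cosmological constant $\Lambda_0=\Lambda(T_0)$. This is how the vacuum solutions of GR are recovered. For $f(0)=0$, examples with $T_0=0$ are Minkowski spacetime with $e^a=dx^a$, and the Schwarzschild \cite{Schw} and Kerr \cite{Kerr} solutions.

The theory is not locally Lorentz invariant \cite{LSB}. However, Ferraro and Fiorini \cite{FF} pointed out that some local Lorentz transformations of a given frame leave $T$ unchanged, and called them the remnant group. We need their formula for one-parameter subgroups. Let $J$ be a constant Lorentz generator and $\theta$ a function. Then
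\begin{equation}\label{remnant}
\begin{gathered}
T\big(\exp(\theta J)e\big)=T(e)+X(\theta),\\
X(\theta)\,\vol:=d\theta\wedge d\Sigma ,
\end{gathered}
\end{equation}
where $\Sigma$ is a fixed multiple of $\epsilon_{abcd}J^{ab}e^c\wedge e^d$. The formula is exact. It follows from Eq.~(\ref{RT}), because the connection acquires only the inhomogeneous term $-J\,d\theta$ and $\Sigma$ is invariant under $\exp(\theta J)$. Every 2-form $\Sigma$ with constant frame components arises from some $J$.

Ferraro and Fiorini suggested that earlier claims of non-unique evolution \cite{OINC,IGO} should be reconsidered in view of this symmetry. Chen, Izumi, Nester and Ong \cite{CINO} replied that it supports those claims, since it reflects changes in the rank of the constraint algebra. The generic number of degrees of freedom is five \cite{LMM,BN}, but the extra ones are absent from linear perturbations of the trivial Minkowski frame \cite{BGKV}.

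The explicit evidence for non-uniqueness is of two kinds. In \cite{OINC}, and more recently in \cite{GH}, the frame contains arbitrary functions of time but the metric does not. In the closest earlier result, Izumi, Gu and Ong \cite{IGO} showed that the level sets of $T$ are characteristic, and found Bianchi~I solutions whose anisotropy is an arbitrary function of time. That example is homogeneous, and its frame is boosted with a rapidity that grows linearly in space. As its authors note, a boundary condition can fix the free function. It therefore leaves open whether the metric of an isolated system can evolve in two ways when nothing changes far away.

In this work we show that it can.

\medskip
\textbf{Theorem.} \emph{Let $f$ be smooth near $T_0$, with $f'(T_0)\neq0$, and not affine on any neighborhood of $T_0$. Let $e$ be a smooth vacuum solution with $T\equiv T_0$ on a globally hyperbolic spacetime $(M,g)$ with Cauchy surface $\mathcal C$. Let $U\subset I^+(\mathcal C)$ be any non-empty open set in which $g$ is real-analytic. Then there are an open set $M'\supset J^-(\mathcal C)$ and a smooth vacuum solution $e'$ on $M'$ such that}
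\begin{itemize}
\item[(i)] \emph{$e'=e$ on $M'\setminus U$;}
\item[(ii)] \emph{$\mathcal C$ is a Cauchy surface for the metric $g'$ of $e'$;}
\item[(iii)] \emph{$g'$ is not Einstein, so $(M',g')$ is not isometric to any open subset of $(M,g)$.}
\end{itemize}

The nonlinearity assumption cannot be dropped, since an affine $f$ gives GR. We prove the theorem in Section~\ref{sec:proof}. In Section~\ref{sec:bubble} we give an independent example, which we follow until it becomes singular.

\section{Localized Non-Unique Evolution in $f(T)$ Gravity}\label{sec:proof}

The proof has two parts. Near a point $p\in U$ we first construct a special frame for $g$, from which $T$ can start to vary in an arbitrary way across a \emph{convex} hypersurface. We then use the remnant symmetry to turn the given frame into the special one within a thin layer. Convexity confines both changes to a small lens. [This use of convexity is borrowed from the theory of Holmgren's uniqueness theorem \cite{Hormander}.]

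\step{The field equations on level sets of $T$}
As in \cite{IGO}, we use a time $\tau$ on which $\phi$ and $V$ alone depend:
\begin{equation}
g=-N^2d\tau^2+h_{ij}dx^idx^j,\qquad \chi_{ij}=\frac{\dot h_{ij}}{2N}.
\end{equation}
Let $D$ be the Levi-Civita connection of $h$. Components refer to an orthonormal frame $\hat e_a$ with $\hat e_0=N^{-1}\partial_\tau$, except where coordinates are indicated. For a $3\times3$ matrix $A$ we write
\begin{equation}
\sigma(A)=\tfrac12\big[(\tr A)^2-\tr A^2\big],\quad Q_A=A_{22}+A_{33}.
\end{equation}

We use self-dual variables, as in Ashtekar's formulation of GR \cite{Ashtekar}. The map $A_{ab}\mapsto\frac12\epsilon_{mil}A_{il}+iA_{m0}$ identifies the proper orthochronous Lorentz group with $SO(3,\mathbb C)$. Hence the Lorentz transformation from $\hat e_a$ to $e_a$ is equivalent to a \emph{complex} $h$-orthonormal triad $E_I$. Define $Z_{mj}=(Z_j)_m$ by $D_jE_I=E_I\times Z_j$. The same map sends the part of $K$ along the slices to
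\begin{equation}\label{W}
W_{mj}:=\tfrac12\epsilon_{mil}K_{ilj}+iK_{m0j}=Z_{mj}+i\chi_{mj}.
\end{equation}
Put $k=\im W$ and $w_i=\epsilon_{ijm}W_{mj}$. Thus $w=0$ exactly when $W$ is symmetric. Substituting into Eqs.~(\ref{RT}) and (\ref{E}) gives
\begin{equation}\label{T}
T=2\re\sigma(W)-2K_{i00}\re w_i+2K_{ij0}k_{[ij]}
\end{equation}
and
\begin{equation}\label{Ecomp}
\begin{aligned}
\mathcal E_{00}&=\phi\mathcal H,\qquad \mathcal E_{0i}=\phi\mathcal M_i,\\
\mathcal E_{i0}&=\phi\mathcal M_i+N^{-1}\dot\phi\,\re w_i,\\
\mathcal E_{ij}&=\phi(G_{ij}+\Lambda h_{ij})+N^{-1}\dot\phi\,(k_{ij}-h_{ij}\tr k).
\end{aligned}
\end{equation}
Here $\mathcal H=G_{00}-\Lambda$ and $\mathcal M_i=G_{0i}$ are the constraints of GR.

We regard the torsion scalar as a \emph{prescribed} smooth function $\vartheta(\tau)$, and evaluate $\phi,V,\Lambda$ at $\vartheta$. Define
\begin{equation}
c_1=\sigma(Z)+\sigma(\chi)-\Lambda,\qquad c_2=2\re\sigma(W)-\vartheta .
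\end{equation}
The three-dimensional version of Eq.~(\ref{RT}), applied to $E_I$, is $R(h)=2\sigma(Z)+2D_iw^i$. The Gauss equation then gives
\begin{equation}\label{H}
\mathcal H=c_1+D_iw^i .
\end{equation}
Finally, the divergence of Eq.~(\ref{E}) and Eq.~(\ref{ricci}) give the identity
\begin{equation}\label{bianchi}
\nabla^\mu\mathcal E_{\mu\nu}+K^{\lambda\mu}{}_\nu\mathcal E_{\mu\lambda}=\tfrac12(\vartheta-T)\nabla_\nu\phi .
\end{equation}

We will solve the equations
\begin{equation}\label{leaf}
w^2=w^3=c_1=c_2=0
\end{equation}
in the direction $x^1$. [In Eq.~(\ref{leaf}) and below, $w^i$ denotes coordinate components.] Consider a point where $h_{ij}=\delta_{ij}$ and $W$ is symmetric. We claim that the Jacobian of Eq.~(\ref{leaf}) with respect to $(Z_{11},Z_{21},Z_{31},\chi_{11})$ is invertible there if
\begin{equation}\label{P}
P:=\im\big(Q_W^2\,\overline{Q_Z}\big)\neq0 .
\end{equation}
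Indeed, a variation in the kernel has $\delta Z_{21}=\delta Z_{31}=0$ by the first two equations. The other two give
\begin{equation}
Q_Z\,\delta W_{11}=iQ_W\,\delta\chi_{11},\qquad \re(Q_W\,\delta W_{11})=0 .
\end{equation}
These imply $P\,\delta\chi_{11}=0$, and then $\delta W_{11}=0$.

\step{An existence lemma}
We need solutions that are smooth but not analytic in $\tau$. Consider real vector-valued functions $u$ and $y=(y',y'')$ obeying
\begin{equation}\label{goursat}
\begin{aligned}
\partial_\tau u&=A(\partial_ju,\partial_jy),\\
\partial_1y&=B(\partial_ju,\partial_2y,\partial_3y),\\
\partial_2y''&=B'(\partial_ju)\quad\text{on }x^1=0 .
\end{aligned}
\end{equation}
The data are: $u$ is a given analytic function at $\tau=0$; $y'$ is a given constant on $x^1=0$; and $y''=0$ on $x^1=x^2=0$. The component $y''$ may be absent. The right-hand sides are affine in the displayed arguments. Their coefficients are smooth in $\tau$, and holomorphic in $(x,u,y)$ on a fixed complex neighborhood of the values at the origin.

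\medskip
\textbf{Lemma.} \emph{Near the origin, Eq.~(\ref{goursat}) has a solution that is smooth in $\tau$ and holomorphic on a fixed neighborhood of $x=0$. Its germ is unique in this class, separately for $\tau\ge0$ and $\tau\le0$.}

\medskip
\emph{Proof.} Subtract the data from $u$ and $y$, so that they vanish. We use majorant norms of a kind that is standard for Goursat problems \cite{Wagschal}. For $0<\rho\le1$ let
\begin{equation}
\|a\|_s=\sum_\alpha|\partial^\alpha a(0)|\,\rho^{\alpha_1}\frac{s^{|\alpha|}}{|\alpha|!},
\end{equation}
and let $\mathcal X_s$ be the space of power series in $x$ with finite norm. Its elements converge near $x=0$, and every analytic germ lies in $\mathcal X_s$ for small $s$. By Leibniz's rule and $\binom{\alpha+\beta}{\alpha}\le\binom{|\alpha|+|\beta|}{|\alpha|}$, it is a Banach algebra.

Put $\rho_1=\rho$, $\rho_2=\rho_3=1$ and $I_j=\int_0^{x^j}$. From the definition,
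\begin{equation}
\|\partial_ja\|_s\le\frac1{\rho_j}\frac{d}{ds}\|a\|_s,\quad
\|I_ja\|_s=\rho_j\int_0^s\|a\|_{s'}\,ds'.
\end{equation}
Since $\|a\|_s$ is increasing and convex in $s$, it follows that
\begin{align}
\|I_j(a\,\partial_lb)\|_s&\le(\rho_j/\rho_l)\|a\|_s\|b\|_s,\label{est1}\\
\|\partial_ja\|_{s'}&\le\|a\|_s/[\rho_j(s-s')]\quad(s'<s).\label{est2}
\end{align}
Restriction to $x^1=0$ does not increase the norm.

For small $s$, the coefficients define smooth $\mathcal X_s$-valued functions of $(\tau,u,y)$ on a ball $\|u\|_s,\|y\|_s\le R_0$. They and their first derivatives are bounded independently of $s$ and $\rho$. The last two lines of Eq.~(\ref{goursat}) are equivalent to
\begin{equation}\label{fix}
y=I_1B+\big(0,\,I_2B'|_{x^1=0}\big).
\end{equation}
By Eq.~(\ref{est1}), both the norm of the right-hand side and its Lipschitz constant in $y$ are at most $C(\rho+s+\|u\|_s/\rho)$. Its Lipschitz constant in $u$ is at most $C/\rho$.

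Choose first $\rho$, and then $s_0$ and $R$, small. For $s\le s_0$ and $\|u\|_s<R$, Eq.~(\ref{fix}) is then a contraction of the ball $\|y\|_s\le R_0/2$. Its fixed point $y(\tau,u)\in\mathcal X_s$ is smooth in $(\tau,u)$ by the implicit function theorem. It is Lipschitz in $u$, uniformly in $s$.

The first line of Eq.~(\ref{goursat}) becomes $\dot u=\mathcal F(\tau,u)$. By Eq.~(\ref{est2}), $\mathcal F$ maps the ball of radius $R$ in $\mathcal X_s$ smoothly into $\mathcal X_{s'}$ for $s'<s$, and
\begin{equation}
\begin{aligned}
\|\mathcal F(\tau,u)-\mathcal F(\tau,\tilde u)\|_{s'}&\le C\|u-\tilde u\|_s/(s-s'),\\
\|\mathcal F(\tau,0)\|_{s'}&\le C/(s_0-s').
\end{aligned}
\end{equation}
Under these hypotheses, the abstract Cauchy--Kovalevskaya theorem of Nirenberg and Nishida \cite{Nishida} gives $c>0$ and a unique solution with $u(0)=0$ that is $C^1$ with values in that ball for $|\tau|<c(s_0-s)$. Uniqueness holds on each side of $\tau=0$. Differentiating the equation repeatedly, with $s$ slightly smaller each time, gives smoothness in $\tau$. \hfill$\square$

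\step{A convex initial hypersurface}
Let $p\in U$, and let $(t,x)$ be normal coordinates of $g$ with $\partial_a=e_a$ at $p$. In any fixed unit of length, we choose at $p$
\begin{equation}\label{data}
\begin{gathered}
\chi_{ij}=\delta_{ij},\quad W=\mathrm{diag}\big(q_0-q,\ \tfrac q2+q_1,\ \tfrac q2-q_1\big),\\
q_0=\tfrac i4(2\Lambda_0-T_0),\quad q_1^2=q_0q-\tfrac34q^2-\tfrac12T_0,
\end{gathered}
\end{equation}
with $q\in\mathbb C$. Then $\sigma(W)=T_0/2$ and $c_1=\sigma(W)-2i\tr W-\Lambda_0=0$. Thus Eq.~(\ref{leaf}) holds at $p$, with $\vartheta=T_0$. Moreover,
\begin{equation}
Q_W=q,\qquad P=|q|^2\im q+2\re q^2 .
\end{equation}
We require $P\neq0$ and $\im q\ne0$, which holds for a dense set of $q$. In particular, $k\neq0$ at $p$.

We now extend these values to an analytic hypersurface $S=\{t=F(x)\}$ with an analytic triad. Let $\hat e_i$ be the Gram--Schmidt triad of the coordinates $x$ on $S$. Write $E=\hat e\exp\hat\zeta$, where $\hat\zeta_{il}=\epsilon_{ilm}\zeta_m$ and $\zeta\in\mathbb C^3$. We take $F$, $dF$ and $\zeta$ to vanish at $x=0$, so that $\chi_{ij}=\partial_i\partial_jF$ and $Z_{mj}=\partial_j\zeta_m$ there. By Eq.~(\ref{P}), we can solve Eq.~(\ref{leaf}) for $\partial_1\zeta$ and $\partial_1^2F$. The result is an analytic system in Cauchy--Kovalevskaya form.

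As data on $x^1=0$ we take
\begin{equation}
\begin{gathered}
F=\tfrac12\big[(x^2)^2+(x^3)^2\big],\qquad \partial_1F=0,\\
\zeta_1=0,\qquad\zeta_2=Z_{22}(p)\,x^2 .
\end{gathered}
\end{equation}
We determine $\zeta_3$ on $x^1=0$ from $w^1=0$, with $\zeta_3=Z_{33}(p)\,x^3$ on $x^2=0$. This is another Cauchy--Kovalevskaya problem. Indeed, $w^1$ involves only derivatives of $E$ along $x^1=0$, and $\partial_2\zeta_3$ enters with coefficient 1 at $p$.

The resulting solution has the values (\ref{data}) at $p$. Since $g$ is Einstein, $\mathcal H=\mathcal M_i=0$ on $S$. Eq.~(\ref{H}) then gives $\partial_1(\sqrt h\,w^1)=0$, so $w=0$ on $S$ near $p$.

\step{Evolution with a prescribed torsion scalar}
Let $\vartheta(\tau)$ be any smooth function with $\vartheta=T_0$ for $\tau\le0$. We evolve the data on $S$ by
\begin{equation}\label{evol}
\begin{aligned}
\dot h_{ij}&=2N\chi_{ij},\qquad \dot E_I=-N\chi(E_I)+E_I\times\xi,\\
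\dot\chi_{ij}&=D_iD_jN-(\dot\phi/\phi)\,k_{(ij)}\\
&\quad+N\big[\Lambda h-\mathrm{Ric}(h)-\chi\tr\chi+2\chi^2\big]_{ij},
\end{aligned}
\end{equation}
where the lapse $N$ and the complex vector $\xi$ are still to be fixed. These equations keep $E_I$ orthonormal. The last one is the ADM form of
\begin{equation}\label{Rij}
R_{ij}=\Lambda h_{ij}-\frac{\dot\phi}{N\phi}k_{(ij)} .
\end{equation}

Let $u$ consist of $h$, $E$, their first spatial derivatives, and $\chi$. Let $y=(N,N_j,\xi)$, where $N_j$ stands for $\partial_jN$. Complex quantities count as pairs of real ones. The derivative variables in $u$ are evolved by differentiating Eq.~(\ref{evol}). This gives the first line of Eq.~(\ref{goursat}). The quantities $Z$, $w$, $c_1$ and $c_2$ are analytic functions of $u$, and
\begin{equation}\label{Zdot}
\dot Z_{mj}=\partial_j\xi_m+\cdots,\qquad\dot\chi_{ij}=\partial_{(i}N_{j)}+\cdots .
\end{equation}
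The omitted terms are affine in $\partial_ju$ and contain no derivatives of $y$.

To fix $y$ we impose $\partial_1N=N_1$, $\partial_1N_\alpha=\partial_\alpha N_1$ for $\alpha=2,3$, and
\begin{equation}\label{cdot}
\dot w^2=\dot w^3=\dot c_1=\dot c_2=0,
\end{equation}
with the time derivatives replaced using Eq.~(\ref{evol}). By Eq.~(\ref{Zdot}), the coefficient matrix of $(\partial_1\xi,\partial_1N_1)$ in Eq.~(\ref{cdot}) is the Jacobian computed above. It is invertible near $p$, so we obtain the second line of Eq.~(\ref{goursat}).

On $x^1=0$ we set $N=1$ and $N_j=\xi_1=\xi_2=0$, and we impose $\dot w^1=0$. Since $\sqrt h\,\dot w^1=\partial_2\xi_3-\partial_3\xi_2+\cdots$, this is the third line of Eq.~(\ref{goursat}), with $y''=\xi_3$.

The Lemma now gives a solution. We have $N_j=\partial_jN$, because the difference vanishes on $x^1=0$ and is independent of $x^1$. Likewise, the derivative variables in $u$ remain the derivatives of $h$ and $E$. Hence $(N,h,E)$ defines a smooth real frame $e^\vartheta$ near the origin.

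We must check that $e^\vartheta$ solves the field equations. By construction, Eq.~(\ref{leaf}) holds everywhere and $w^1=0$ on $x^1=0$. Eq.~(\ref{Rij}) turns the last line of Eq.~(\ref{Ecomp}) into
\begin{equation}
\mathcal E_{ij}=\phi\mathcal H h_{ij}+N^{-1}\dot\phi\,k_{[ij]} .
\end{equation}
By Eq.~(\ref{T}), $T-\vartheta$ is real-linear in $w^1$. Only $\mathcal E_{0\nu}$ is differentiated in time in Eq.~(\ref{bianchi}). That identity therefore expresses $\dot{\mathcal H}$ and $\dot{\mathcal M}_i$ linearly and homogeneously in $(\mathcal H,\mathcal M_i,w^1)$ and their first spatial derivatives. Eq.~(\ref{H}) supplies
\begin{equation}
\partial_1(\sqrt h\,w^1)=\sqrt h\,\mathcal H .
\end{equation}
This is again a system of the form (\ref{goursat}), now with zero data. By uniqueness, $\mathcal H=\mathcal M_i=w^1=0$ near the origin. Thus $\mathcal E_{\mu\nu}=0$ and $T=\vartheta(\tau)$.

Write $\bar e$ for the solution with $\vartheta\equiv T_0$. Its metric is Einstein and has the same Cauchy data on $S$ as $g$. By local uniqueness for Einstein's equations \cite{CBG}, we may identify it with $g$ near $p$. Under this identification $\bar e(p)=e(p)$, and $d\tau=dt$ at $p$. By uniqueness in the Lemma, $e^\vartheta=\bar e$ for $\tau\le0$.

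The metric of $e^\vartheta$ is not Einstein at any point near $p$ where $\dot\phi\ne0$. To see this, suppose that $R_{\mu\nu}$ is proportional to $g_{\mu\nu}$ at such a point. Then $\mathcal H=0$ forces the factor to be $\Lambda$, and Eq.~(\ref{Rij}) gives $k=0$. But $k\neq0$ near $p$.

Since $f$ is not affine near $T_0$, we may take $\vartheta=T_0\pm\exp(-1/\tau)$ for $\tau>0$, with the sign chosen so that $\dot\phi=f''(\vartheta)\dot\vartheta\neq0$ at arbitrarily small positive $\tau$.

\step{Joining the frames by a remnant transformation}
It remains to pass from $e$ to $\bar e$ while keeping the metric equal to $g$ and $T$ equal to $T_0$. We first fix the point $p$ and the number $q$.

We may assume that $K\ne0$ at some $p\in U$. Otherwise $de^a=0$ in $U$, and $X=0$ in Eq.~(\ref{remnant}). Then $\exp(\theta J)$, with any non-constant $\theta$ of compact support in $U$, is a remnant transformation that produces such a point.

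Let $\mathcal S=e^0\wedge e^1-ie^2\wedge e^3$, and define $W$ at $p$ by the first equality in Eq.~(\ref{W}), with $\hat e_a=e_a$. The structure equations $de^a=-K^a{}_{bc}\,e^c\wedge e^b$ give
\begin{equation}\label{dS}
e^1\wedge d\mathcal S=Q_W\,\vol,\qquad e^0\wedge d\mathcal S=iw_1\,\vol .
\end{equation}

After a constant Lorentz transformation, both $Q_W$ and $w_1$ are nonzero at $p$. Indeed, if both vanished in every frame, then $W$ would vanish in every frame, and so would $K$. If one of them is nonzero, then both are nonzero after a generic boost in the $(01)$ plane, because this boost preserves $\mathcal S$. Constant transformations are symmetries of the theory, so we use this frame and undo the transformation at the end. Call the value of $Q_W$ in this frame $Q$.

Choose $\mu\in\mathbb C$ with $\re(i\mu w_1)>0$ and $\re(\mu Q)\neq0$. Let $\Sigma=\re(\mu\mathcal S)$, and let $J$ and $X$ correspond to it as in Eq.~(\ref{remnant}). Choose $q$ in Eq.~(\ref{data}) so that $\re(\mu q)$ has the sign of $\re(\mu Q)$, which we denote by $\pm$. By Eq.~(\ref{dS}):
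\begin{itemize}
\item[(a)] for the frame $e$, we have $X(\tau)>0$ near $p$, and $X(x^1)=\re(\mu Q)$ at $p$;
\item[(b)] for the frame $\bar e$, we have $X(\tau)\equiv0$, and $X(x^1)=\re(\mu q)$ at $p$.
\end{itemize}
The identity in (b) holds because $w=0$. At any point, a constant Lorentz transformation makes $\bar e_0$ normal to the slice. Eq.~(\ref{dS}) and its cyclic permutations then give $d\tau\wedge d(\bar e^a\wedge\bar e^b)=0$ for all $a,b$.

From now on $x$ again denotes the normal coordinates. Near $p$ we have $\tau=m\,(t-F(x))$, with $m$ smooth, $m(p)=1$ and $F=|x|^2/2+O(|x|^3)$. Take small numbers $\eta$ and $\ell_0$, and set
\begin{equation}
\ell_1=\ell_0\exp(-2/\eta),\qquad\varepsilon=\ell_1/2,\qquad\ell=\varepsilon-\tau .
\end{equation}
Define the lens
\begin{equation}
\mathcal L=\{\tau\ge-2\ell_0,\ t\le\varepsilon\}.
\end{equation}
Let $r$ be the coordinate distance from $p$. The form of $F$ shows that $\mathcal L$ is compact, that $r^2\le C\ell_0$ on $\mathcal L$, and that $r^2\le C\ell$ on $\mathcal L\cap\{\tau\le0\}$. The constant $C$ does not depend on $\eta$ or $\ell_0$.

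Choose a smooth function $\beta(\ell)\in[0,1]$ with $\beta=0$ for $\ell\ge\ell_0$, $\beta=1$ for $\ell\le\ell_1$, and $\ell|\beta'|\le\eta$. A step function of $\ln\ell$ does this. Write $\bar e=\exp(\lambda)e$, where $\lambda(p)=0$, and interpolate by
\begin{equation}
\tilde e=\exp(\beta\lambda)\,e .
\end{equation}
We claim that on $\mathcal L$ the vector field $X$ of $\tilde e$ satisfies
\begin{align}
X(x^1)={}&(1-\beta)\re(\mu Q)+\beta\re(\mu q)\notag\\
&+O(\sqrt{\ell_0})+O(\eta).\label{Xx}
\end{align}

If $\beta$ is held constant, the contortion of $\tilde e$ at $p$ is affine in $\beta$. This accounts for the first three terms. The remaining contribution to $dx^1\wedge d\Sigma$ is
\begin{equation}\label{rest}
-\beta'\,dx^1\wedge d\tau\wedge\partial_\beta\Sigma .
\end{equation}
The form $\partial_\beta\Sigma$ is a combination of the forms $\tilde e^A\wedge\tilde e^\alpha$, with $A=0,1$ and $\alpha=2,3$, and its coefficients are $O(r)$. Also, $dx^1\wedge d\tau=\tilde e^1\wedge\tilde e^0+O(r)$, and the leading term annihilates those forms. Hence (\ref{rest}) is $O(r^2|\beta'|)=O(\eta)$, which proves Eq.~(\ref{Xx}).

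We take $\eta$ and $\ell_0$ so small that $\pm X(x^1)>0$ on $\mathcal L$. Let $\omega\in[0,1]$ be a cutoff function, equal to 1 on $\mathcal L$ and compactly supported where this inequality holds. In the coordinates $(\tau,x)$, extended to $\mathbb R^4$, set
\begin{equation}
\tilde X=\omega X\pm(1-\omega)\partial_1 .
\end{equation}
Then $\pm x^1$ increases along $\tilde X$ at a rate bounded below. So the transport equation
\begin{equation}
\tilde X(\theta)=\omega\,\big[T_0-T(\tilde e)\big]
\end{equation}
has a smooth solution that vanishes far upstream on each flow line.

The source is supported in $\varepsilon-\ell_0\le\tau\le-\varepsilon$. By (a), backward flow lines that start below this layer stay below it. By (b), flow lines that start above it keep their value of $\tau$. Hence $\theta$ vanishes outside the layer. By Eq.~(\ref{remnant}), the frame $\exp(\theta J)\tilde e$ has $T=T_0$ on $\mathcal L$. It has metric $g$, so it is a solution. It equals $e$ near the bottom of $\mathcal L$, and it equals $\bar e$ for $\tau\ge-\varepsilon$.

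\step{The second development}
For small $\ell_0$, the lens lies in the domain of $e^\vartheta$. It also lies in a causally convex subset of $U$ on which $t$ is a time function for $g$. Put
\begin{equation}
M'=M\setminus J^+\big(\mathcal L\cap\{t=\varepsilon\}\big).
\end{equation}
This is an open past set. It contains $J^-(\mathcal C)$ and all of $\mathcal L$ except its top. On $M'$ define
\begin{equation}
e'=\begin{cases}
e&\text{outside }\mathcal L,\\
\exp(\theta J)\,\tilde e&\text{in }\mathcal L\cap\{\tau\le0\},\\
e^\vartheta&\text{in }\mathcal L\cap\{\tau\ge-\varepsilon\}.
\end{cases}
\end{equation}
This is a smooth solution that satisfies (i). It satisfies (iii) because $\dot\phi\ne0$ at arbitrarily small positive $\tau$.

Its metric differs from $g$ only in $\mathcal B=\mathcal L\cap\{\tau>0\}$. For small $\ell_0$, both $dt$ and $d\tau$ are timelike for $g'$ on the compact closure of $\mathcal B$. A causal curve in $\mathcal B$, followed to the past, must therefore leave through $\tau=0$ and cannot return. From there on it is a causal curve of $g$ in the past set $M'$. Thus every inextendible causal curve meets $\mathcal C$ exactly once. This gives (ii) and completes the proof. \hfill$\square$

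\section{A Singular Development of Minkowski Data}\label{sec:bubble}

The theorem follows the new solution only for a short time. We now show where such a solution can lead. Assume that
\begin{equation}
f(0)=0,\qquad f'(0)f''(0)<0 .
\end{equation}
This includes the Born--Infeld model $f=\lambda(\sqrt{1+2T/\lambda}-1)$, $\lambda>0$, of \cite{BI}. We will construct a smooth solution that equals $e^a=dx^a$ outside the future light cone of any chosen event, and ends in a curvature singularity inside it.

Inside the cone we take a Bianchi~V metric, with $N=1$ and
\begin{equation}
\begin{gathered}
\hat e^1=a\exp(x^3+b)\,dx^1,\qquad \hat e^2=a\exp(x^3-b)\,dx^2,\\
\hat e^3=a\,dx^3 ,
\end{gathered}
\end{equation}
where $a$ and $b$ depend on $\tau$. The choice $a=\tau$, $b=0$ is Minkowski spacetime in Milne coordinates. With $H=\dot a/a$ we have $\chi=\mathrm{diag}(H+\dot b,H-\dot b,H)$ and $\mathcal M_i=0$.

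For any real function $\gamma(\tau)$ there is a complex triad with
\begin{equation}\label{Zbubble}
Z_{mj}=-\frac ia\,\delta_{mj}+i\gamma\,n_mn_j,\qquad n=(1,i,0).
\end{equation}
To see this, write $E=\hat e\,O$ and $(dO\,O^{-1})_{il}=\epsilon_{ilm}A_m$ on a slice. Subtracting the connection $(\hat e^2,-\hat e^1,0)/a$ of the slice from Eq.~(\ref{Zbubble}) gives
\begin{equation}
\begin{gathered}
A_1=-\frac ia(\hat e^1-i\hat e^2)+i\gamma(\hat e^1+i\hat e^2),\\
A_2=iA_1,\qquad A_3=-i\,dx^3 .
\end{gathered}
\end{equation}
Since $dA_1=dx^3\wedge A_1$ on the slice, the integrability conditions $dA_m=-\frac12\epsilon_{mil}A_i\wedge A_l$ hold. The slices are simply connected, so $O$ exists globally. We fix it by $O=1$ on the line $x=0$. Where $a=\tau$ and $b=\gamma=0$, we have $W=0$ and the frame is inertial.

The matrix $W$ is symmetric, and
\begin{equation}
k=(H-1/a)\,\mathbf 1+(\dot b+\gamma)\,\mathrm{diag}(1,-1,0).
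\end{equation}
With $\Pi=\phi a^3\dot b$, Eqs.~(\ref{T}) and (\ref{Ecomp}) become
\begin{align}
3H^2&=3/a^2+\dot b^2+\Lambda,\label{b1}\\
T&=-6(H-1/a)^2+2\dot b^2+4\gamma\dot b,\label{b2}\\
\dot\Pi&=-a^3\gamma\dot\phi,\label{b3}\\
\dot H&=-1/a^2-\dot b^2-(H-1/a)\,\dot\phi/\phi .\label{b4}
\end{align}
Where $H\neq0$, the last equation follows from the first three by differentiating Eq.~(\ref{b1}). Note that $a=\tau$, $b=0$, $T=0$ is a solution for \emph{every} $\gamma(\tau)$. This freedom is a remnant symmetry.

Put $\psi=\phi-f'(0)$ and $Y=\Pi^2$. Since $f''(0)\ne0$, we have $T=\psi/f''(0)+O(\psi^2)$ and $V=\psi^2/[2f''(0)]+O(\psi^3)$. For small $\psi$ and $Y$, the positive root $H$ of Eq.~(\ref{b1}) is a smooth function of $(a,\psi,Y)$. So is
\begin{equation}
\Phi=\tfrac12\phi a^6\big[T+6(H-1/a)^2-2\dot b^2\big].
\end{equation}
We use $a$ as the time variable. Where $\Pi\neq0$, Eqs.~(\ref{b2}) and (\ref{b3}) are equivalent to
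\begin{equation}\label{ode}
\gamma=\frac{\Phi}{2a^3\Pi},\qquad \frac{dY}{da}=-\Phi\,\frac{d\psi}{da}.
\end{equation}
Because $\Phi(a,0,0)=0$, we can write $\Phi=\psi\Phi_1+Y\Phi_2$ with $\Phi_1,\Phi_2$ smooth, and
\begin{equation}
\Phi_1(a,0,0)=-2a^6\gamma_*^2,\qquad\gamma_*=\sqrt{-\frac{f'(0)}{4f''(0)}}\, .
\end{equation}

Fix $a_1>0$ and a slightly larger $a_2$. Let $\psi(a)$ be small, smooth and non-decreasing. Let it vanish for $a\le a_1$, equal $\exp[-1/(a-a_1)]$ just above $a_1$, and be constant for $a\ge a_2$. The second equation in (\ref{ode}) is regular, so it has a smooth solution with $Y=0$ for $a\le a_1$. With $\nu=\exp\int_{a_1}^a\Phi_2\,d\psi$, this solution obeys
\begin{equation}
Y=-\frac1{2\nu}\int_{a_1}^a\nu\,\Phi_1\,d(\psi^2).
\end{equation}
Hence $Y>0$ for $a>a_1$.

We must check that $\Pi$ and $\gamma$ are smooth at $a_1$. For smooth $G$ and $z>0$,
\begin{align}
&\int_0^zG(z')\,d\exp(-2/z')\notag\\
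&\quad=\exp(-2/z)\int_0^\infty2\exp(-2s)\,G\Big(\frac z{1+sz}\Big)ds .
\end{align}
The last integral is smooth up to $z=0$, where it equals $G(0)$. Therefore $Y=\psi^2\kappa^2$, where $\kappa>0$ is smooth on $a\ge a_1$ and $\kappa(a_1)=a_1^3\gamma_*$. It follows that $\Pi=\psi\kappa$ extends smoothly by zero, and that
\begin{equation}
\gamma=\frac{\Phi_1+\psi\kappa^2\Phi_2}{2a^3\kappa}
\end{equation}
is smooth on $a\ge a_1$, with $\gamma(a_1)=-\gamma_*$.

We use the remnant symmetry to continue $\gamma$ smoothly to $a<a_1$, with $\gamma=0$ for $a\le a_1/2$. The frame is then inertial for $\tau\le a_1/2$, and it extends as the inertial frame to the whole exterior of the cone. The slices inside are complete, and their metrics are uniformly equivalent on compact intervals of $\tau$. So past-directed causal curves reach the flat region, and a Minkowski time slice below the vertex is a Cauchy surface.

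After $a$ reaches $a_2$, both $\phi$ and $\Pi\ne0$ are constant. So is $\Lambda$, which is negative because $f'(0)f''(0)<0$. We continue the solution with Eq.~(\ref{b4}), which now reads
\begin{equation}
\ddot a=-\frac{2\Pi^2}{3\phi^2a^5}+\frac{\Lambda a}3 ,
\end{equation}
and we take $\gamma$ from Eq.~(\ref{b2}). The right-hand side is negative and bounded away from zero. Hence $a$ returns to zero in finite proper time. The frame $\hat e_a$ is parallel along the comoving geodesics, and in this frame
\begin{equation}
R_{1212}=\tfrac13\big(\Lambda-2\dot b^2\big)\longrightarrow-\infty .
\end{equation}
The trivial Minkowski data thus have a development that ends in a curvature singularity.

\section{Discussion}

In this work we showed that in $f(T)$ gravity the past of a constant-$T$ vacuum solution with analytic metric does not determine its future metric. The ambiguity can be placed in any open set, and the torsion scalar there is an arbitrary function of a suitable time. Boundary conditions at spatial infinity cannot remove it, and neither can compact spatial topology. Treating remnant transformations as gauge does not help either, because the two developments have different Ricci tensors.

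The construction gives a precise form to the link that Chen, Izumi, Nester and Ong \cite{CINO} proposed between remnant symmetry and non-unique evolution. A remnant transformation first changes the frame at no cost in the metric. From the new frame, the metric can then branch.

The mechanism is explicit in Section~\ref{sec:bubble}. If we linearize Eqs.~(\ref{b2}) and (\ref{b3}) about the flat solution, the coefficient of $\ddot b$ is proportional to $f'(0)+4\gamma^2f''(0)$. The remnant symmetry moves $\gamma$ freely, and the bubble starts exactly where this coefficient vanishes. Since $\gamma_*$ is finite, this is invisible in perturbation theory about the trivial frame. The collapse inside the cone resembles that of a Coleman--De Luccia bubble \cite{CDL}, but here the nucleation is entirely classical.

We end with the limits of these results. The theorem concerns vacuum backgrounds with constant $T$, and it uses analyticity of the metric in $U$. We have not treated matter, backgrounds with $dT\neq0$, or metrics that are nowhere analytic. The continuation up to a singularity is established only for Minkowski spacetime with $f'(0)f''(0)<0$. Within these limits, any deterministic version of $f(T)$ gravity that keeps the solutions of GR in its constant-$T$ sector must add a rule that discards some smooth solutions of the field equations.

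\end{document}
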